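# Global convergence of the D-bar method for discontinuous conductivities in Electrical Impedance Tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** The D-bar method reconstructs a planar conductivity from boundary data without linearization and without an initial guess. It is routinely applied to bodies with sharp interfaces, but its convergence theory excludes jumps. We prove that the unmodified method converges for uniformly positive, bounded conductivities of bounded variation. The logarithm of the reconstruction converges in $L^p$, $p<2$, at a power rate in the truncation radius and at a logarithmic rate in the noise level. No definiteness, smallness or connectedness assumption is needed, and thresholding recovers the shape of inclusions. For conductivities that are only bounded and measurable, we prove convergence in the sense of homogenization.

AMS classification: 35R30, 35J25, 30C62

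## 1. Introduction

In electrical impedance tomography (EIT), currents are driven through the surface of a body, and the voltages they produce are used to image the conductivity inside. Organs, tumours, air pockets and material defects have sharp edges, so the conductivities of interest are discontinuous. The problem is nonlinear and severely ill-posed. One would therefore like a method that needs no initial guess and provably converges to the true conductivity as the noise tends to zero.

Harrach and Minh [10] obtained a guarantee of this type for shapes. They minimize a linearized residual under constraints derived from the monotonicity test [11], and the limit of their reconstructions identifies the inclusions up to a fixed pixel partition. The conductivity change must have one sign, and its values are not recovered. As they point out, nonlinear variational methods face the difficulty of finding a global minimizer. If one is available, such methods converge for discontinuous conductivities [18]. For a fixed finite number of unknowns there is also a convex reformulation [9].

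In the plane there is a direct method that recovers conductivity values of either sign of contrast and needs no partition. The D-bar method [19], based on Nachman's work [15], computes a nonlinear Fourier transform of the conductivity from the data, truncates it at a radius $R$, and inverts it. Both steps are linear integral equations. Knudsen, Lassas, Mueller and Siltanen [13] proved that this is a regularization strategy for $C^2$ conductivities. The nonlinear Plancherel theorem of Nachman, Regev and Tataru [16] covers $\log\sigma\in H^1$, which still excludes jumps.

For discontinuous conductivities, Astala and Päivärinta [2] constructed the transform and proved uniqueness, and logarithmic stability is known under fractional Sobolev bounds [7]. Lytle, Perry and Siltanen [14] showed that the first step of the D-bar method remains valid. The truncated method was studied for such conductivities in [12], and Astala, Päivärinta, Reyes and Siltanen [3] gave numerical evidence that it converges. To our knowledge, convergence has not been proved in the presence of jumps.

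We prove it for all conductivities of bounded variation. The difficulty is that the transform of a jump is not square integrable, and the truncated reconstructions come with no uniform ellipticity bound. We first show that the squared $L^2$ norm of the transform on the disc of radius $R$ is $O(R)$. As a result, the reconstruction is nearly constant on most discs of radius much smaller than $R^{-1/2}$. We then show that, near most points, its electric potentials are the true ones displaced by about $R^{-2/3}$ at most. Comparing the two on an intermediate scale identifies the constant. The displacement estimate rests on a finite-radius form of the winding number argument of [2].

Section 2 describes the method and the known results we use. Section 3 contains the convergence theorems and their proofs. Section 4 applies them to shape reconstruction, and Section 5 concludes.

## 2. Preliminaries and notations

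We identify $\mathbb R^2$ with $\mathbb C$ and write $z=x+iy$. Let $\Omega$ be the unit disc. Throughout, $\sigma$ is measurable and
$$K^{-1}\le\sigma\le K,\qquad \sigma(z)=1\ \text{ for } |z|>r_0, \tag{1}$$
where $r_0<1$. Let $\Lambda(\sigma):H^{-1/2}_\diamond(\partial\Omega)\to H^{1/2}_\diamond(\partial\Omega)$ be the Neumann-to-Dirichlet operator, where $\diamond$ indicates zero mean. Put
$$T=\Lambda(\sigma)^{-1}-\Lambda(1)^{-1},$$
extended by zero on constants. This operator is real and symmetric for the bilinear pairing $\langle\cdot,\cdot\rangle$ on $\partial\Omega$. By (1), it maps $H^{1/2}(\partial\Omega)$ and $C(\partial\Omega)$ continuously into the smooth functions of zero mean.

We write $e_z(k)=e^{i(kz+\bar k\bar z)}$ and $\mathcal Cf(k)=\frac1\pi\int f(k')(k-k')^{-1}dk'$, where $dk'$ is area measure. The symbol $\lesssim$ hides constants that depend only on $K$, $r_0$ and, when it is assumed finite, the total variation $V$ of $\log\sigma$.

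**The D-bar method.** Up to an additive constant, Faddeev's Green function is
$$G_k(z)=-\frac1{2\pi}\Big(\log|z|+\operatorname{Re}\sum_{n\ge1}\frac{(ikz)^n}{n\,n!}\Big),\qquad \partial_zG_k=-\frac{e^{ikz}}{4\pi z}.$$
Let $S_k$ be its single layer potential on $\partial\Omega$. We apply it only to densities of zero mean, so the constant is irrelevant. Its norm from $H^{-1/2}_\diamond$ to $H^{1/2}$ is $\lesssim e^{3|k|}$. The method has two steps.

*Step A.* For $0<|k|<R$, solve
$$(I+S_kT)\psi_k=e^{ikz}\quad\text{on }\partial\Omega, \tag{2}$$
and put $t(k)=\langle T\psi_k,e^{i\bar k\bar z}\rangle$ and $s(k)=t(k)/(4\pi\bar k)$.

*Step B.* Put $s_R=s\,\mathbf 1_{\{|k|<R\}}$. For each $z$, solve
$$\partial_{\bar k}m=s_R\,e_{-z}\,\bar m,\qquad m(z,k)\to1\ \text{ as }k\to\infty, \tag{3}$$
and put $\sigma_R(z)=m(z,0)^2$.

We use the following known results, together with standard estimates for Beltrami equations and quasiconformal maps [1].

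**(A) Similarity principle** [20]. Suppose that $g$ is continuous, locally in $H^1$, and $|\bar\partial g|\le A|g|$ with $A$ bounded and compactly supported. Then $g=e^\theta h$, where $h$ is holomorphic and $\theta=\mathcal C(\bar\partial g/g)$ is continuous. This holds in the plane and in discs.

Consequently, for bounded and compactly supported $q$, the equation $\bar\partial m=q\bar m$ has exactly one solution with a prescribed limit at infinity. The solution with limit $1$ equals $\exp\mathcal C(q\bar m/m)$.

**(B) Nonlinear Plancherel identity** [16, Theorem 1.2]. For such $q$, let $m_\pm(z,\cdot)$ solve $\partial_{\bar k}m_\pm=\pm q\,e_{-z}\bar m_\pm$ with limit $1$. Then the function
$$z\mapsto\frac1{2\pi}\int q\,e_{-z}(\bar m_++\bar m_-)\,dk$$
has the same $L^2(\mathbb C)$ norm as $q$.

**(C) Exponentially growing solutions** [2, Sections 4, 5 and 7]. Put $\mu=(1-\sigma)/(1+\sigma)$. For $|\lambda|=1$ and $k\in\mathbb C$ there is a unique $f_\lambda\in H^1_{\rm loc}$ with
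$$\partial_{\bar z}f_\lambda=\lambda\mu\,\overline{\partial_zf_\lambda},\qquad f_\lambda=e^{ikz}(1+O(1/z)).$$
For $k\ne0$ it equals $e^{ik\varphi_\lambda}$, where $\varphi_\lambda$ is $K$-quasiconformal and $\varphi_\lambda=z+O(1/z)$. The function
$$\eta(k)=\sup_{\lambda,z}|\varphi_\lambda(z,k)-z|$$
is bounded and tends to zero as $k\to\infty$.

The solutions $f_\pm=f_{\pm1}$ are smooth in $k$, equal $1$ at $k=0$, and satisfy $\operatorname{Re}(f_+/f_-)>0$. Write $f_\pm=e^{ikz}(1+b_\pm(k)/z+\dots)$ and define
$$a=\tfrac12(b_++b_-),\quad b=\tfrac12(b_+-b_-),\quad u=\operatorname{Re}f_++i\operatorname{Im}f_-,\quad v=-\operatorname{Im}f_++i\operatorname{Re}f_-.$$
Then, with $\nabla^\perp=(-\partial_y,\partial_x)$,
$$\sigma\nabla u=\nabla^\perp v,\qquad \partial_{\bar k}u=-i\bar b\,\bar u,\qquad \partial_{\bar k}v=-i\bar b\,\bar v. \tag{4}$$

For $|z|>1$ these definitions give
$$u=e^{ikz}(1+a/z+\dots)+\overline{e^{ikz}(b/z+\dots)}. \tag{5}$$
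Replacing $\sigma$ by $1/\sigma$ turns $u$ into $v/i$ and $b$ into $-b$.

## 3. Theoretical results

### 3.1. Exact data

**Theorem 3.1.** *Let $\sigma$ satisfy (1). For every $R$, Steps A and B are uniquely solvable, and $\sigma_R$ is smooth and positive. Moreover:*

*(i) For every $F\in C(\partial\Omega)$, the solution of $\nabla\cdot\sigma_R\nabla U=0$ in $\Omega$ with boundary values $F$ converges uniformly on $\overline\Omega$, as $R\to\infty$, to the solution for $\sigma$.*

*(ii) Suppose that $\log\sigma$ has finite total variation $V$, and let $1\le p<2$. Then*
$$\|\log\sigma_R-\log\sigma\|_{L^p(\Omega)}\le CR^{-\gamma}\qquad(R\ge2),$$
*where $\gamma=\gamma(K,p)>0$ and $C=C(K,r_0,V,p)$.*

**Remark 3.2.** Convergence of the solutions, as in (i), is the notion used in homogenization. See [8] for its relation to boundary measurements. Part (ii) includes all piecewise Lipschitz conductivities with finitely many Lipschitz pieces, with arbitrary contrast, corners, and nested inclusions.

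The proof is prepared by five lemmas. The solvability statement in the first is due to [14]. We include a proof because we need the exponential bound, which follows by an argument familiar from stability theory [4].

**Lemma 3.3.** *For every $k$, the operator $I+S_kT$ is invertible on $H^{1/2}(\partial\Omega)$, and its inverse has norm at most $Ce^{C|k|}$, with $C=C(K,r_0)$. Moreover,*
$$\psi_k=u(\cdot,k)|_{\partial\Omega},\qquad s=-i\bar b,\qquad |s|\le1,\qquad \overline{t(k)}=t(-k).$$

*Proof.* The operator $S_kT$ is real and compact. Let $\psi$ and $h$ be real with $(I+S_kT)\psi=h$. Let $U$ be the $\sigma$-harmonic extension of $\psi$ and $H$ the harmonic extension of $h$. Define $W=U-H$ in $\Omega$ and $W=-S_kT\psi$ outside. The jump relation for the single layer gives
$$\nabla\cdot\big(\sigma\nabla W+(\sigma-1)\nabla H\big)=0\quad\text{in }\mathbb C.$$

Write $T\psi$ as a tangential derivative and integrate by parts, using the formula for $\partial_zG_k$. This shows that $W=\operatorname{Re}f$ outside $\Omega$, where $f=e^{ikz}\omega$ and $\omega=O(1/z)$ is holomorphic. Extend $\operatorname{Im}f$ to $\Omega$ as a stream function of the divergence-free field above. Then
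$$\partial_{\bar z}f=\mu\,\overline{\partial_zf}+F_0,\qquad F_0=(1-\sigma)(1+\mu)\,\partial_{\bar z}H,\qquad \|F_0\|_\infty\lesssim\|h\|_{H^{1/2}}.$$
Hence $\omega=e^{-ikz}f$ satisfies
$$\partial_{\bar z}\omega-\nu\,\partial_z\omega=\alpha\omega+e^{-ikz}F_0$$
for some $\nu,\alpha$ with $|\nu|\le|\mu|$ and $|\alpha|\le|k\mu|$.

For bounded $g$ supported in $\Omega$, the equation $\partial_{\bar z}\theta-\nu\partial_z\theta=g$ has a unique solution vanishing at infinity, and $\|\theta\|_\infty\lesssim\|g\|_\infty$. Apply this first with $g=\alpha$, and then to the equation for $e^{-\theta}\omega$. We obtain $\|\omega\|_\infty\lesssim e^{C|k|}\|h\|_{H^{1/2}}$. Since $f$ is holomorphic for $|z|>r_0$, the same bound holds for $\|\psi\|_{H^{1/2}}$. The Fredholm alternative now gives invertibility.

If $h=\operatorname{Re}(ce^{ikz})$, then $f+ce^{ikz}$ solves the homogeneous Beltrami equation. By uniqueness it equals $f_+$ for $c=1$ and $-if_-$ for $c=-i$. Thus $\psi_k$ is the trace of $u$, and $u=e^{ikz}-S_kT\psi_k$ outside $\Omega$. Apply $\partial_{\bar z}$ to this identity and compare the leading term with (5). The result is $t/(4\pi)=-i\bar k\bar b$.

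The function $(f_+-f_-)/(f_++f_-)=b/z+\dots$ is holomorphic and bounded by $1$ for $|z|>1$. Hence $|b|\le1$.

Finally, $G_k(-z)=G_{-k}(z)$, so the transpose of the real operator $T(I+S_kT)^{-1}$ is $T(I+S_{-k}T)^{-1}$. This gives $\overline{t(k)}=t(-k)$. ∎

Put $N(R)=\|s_R\|_{L^2}$. The next lemma combines a classical identity for the coefficient $a$ (compare [5]) with the first-order system of Brown and Uhlmann [6].

**Lemma 3.4.** *We have $N(R)=o(R)$ as $R\to\infty$. If $V<\infty$, then*
$$N(R)^2\le\tfrac14VR. \tag{6}$$

*Proof.* Insert (5) into $\partial_{\bar k}u=s\bar u$ and compare the parts that are holomorphic in $z$. This gives $\partial_{\bar k}a=sb=-i|s|^2$. By Stokes' theorem,
$$N(R)^2\le\pi R\max_{|k|=R}|a(k)|.$$
Cauchy's estimate for $\varphi_{\pm1}-z$ on the unit circle gives $|b_\pm(k)|\le|k|\eta(k)$. This proves the first assertion.

For (6), suppose first that $\sigma$ is smooth, and let $k\ne0$. The function $g=\sigma^{1/2}\partial_z\operatorname{Re}f_+$ satisfies
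$$\partial_{\bar z}g=-\tfrac12(\partial_z\log\sigma)\,\bar g,\qquad g=\tfrac{ik}2e^{ikz}\big(1+b_+/z+O(z^{-2})\big).$$
By (A) and Liouville's theorem, $g=\frac{ik}2e^{ikz}e^\theta$ with $\theta=\mathcal C(\partial_{\bar z}g/g)$. Comparing the coefficients of $1/z$, we find
$$|b_+|=\frac1\pi\Big|\int\frac{\partial_{\bar z}g}{g}\Big|\le\frac1{4\pi}\int|\nabla\log\sigma|=\frac V{4\pi}.$$
The same argument for $1/\sigma$ bounds $b_-$.

In general, mollify $\log\sigma$. This does not increase $K$ or $V$. The corresponding maps $\varphi_{\pm1}$ form a compact family of normalized quasiconformal maps. The coefficients converge almost everywhere and the gradients converge weakly along a subsequence, so every limit of the solutions solves the equation for $\sigma$. By uniqueness in (C), the coefficients $b_\pm(k)$ converge, and the bound persists. ∎

The following lemma shows that the reconstruction is itself a conductivity, with its own family of potentials. The Liouville argument in its proof is the usual one in inverse scattering [5].

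**Lemma 3.5.** *Let $q$ be bounded and compactly supported, with $k\,\overline{q(k)}=-\bar k\,q(-k)$, and let $m_\pm$ be as in (B). Then $\rho(z)=m_+(z,0)$ is smooth and positive, and $m_-(z,0)=1/\rho(z)$. Moreover,*
$$\rho^2\,\nabla\big(\rho^{-1}e^{ikz}m_+\big)=\nabla^\perp\big(i\rho\,e^{ikz}m_-\big),\qquad \|\nabla\log\rho\|_{L^2(\mathbb C)}=2\|q\|_{L^2}.$$

*Proof.* The Fredholm equations for $m_\pm$ depend smoothly on $z$, and so do their solutions. The functions $P=e^{ikz}m_+$ and $Q=ie^{ikz}m_-$ both solve $\partial_{\bar k}\psi=q\bar\psi$.

Let $\psi_1,\psi_2\in\{P,Q\}$, with $\psi_j\sim c_je^{ikz}$ at infinity. The symmetry of $q$ gives, for $k\neq0$,
$$\partial_{\bar k}\,\frac{\psi_1(k)\psi_2(-k)}k=2\operatorname{Re}\frac{q(k)\overline{\psi_1(k)}\,\psi_2(-k)}{k}.$$
The integral of the left side is $\pi(c_1c_2-\psi_1(0)\psi_2(0))$, which must therefore be real. Thus $m_\pm(z,0)^2$ are real and $\operatorname{Re}(m_+m_-)(z,0)=1$. Deforming $q$ linearly to zero, and using that $m_\pm$ never vanish, shows that $m_\pm(z,0)>0$. Their product is then $1$.

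Write $m_+-m_-=(\alpha+i\beta)/k+O(k^{-2})$ with real functions $\alpha(z),\beta(z)$. Then
$$P_x+Q_y=-\beta P+\alpha Q,\qquad P_y-Q_x=-\alpha P-\beta Q.$$
Indeed, in each identity both sides solve the equation in $k$ and have the same limit at infinity after division by $e^{ikz}$.

At $k=0$ we have $P=\rho$ and $Q=i/\rho$, so $\nabla\log\rho=-(\beta,\alpha)$. Substituting this back gives the asserted differential equation. Finally,
$$\alpha+i\beta=\frac1\pi\int q\,e_{-z}(\bar m_++\bar m_-)\,dk,$$
and (B) gives the norm identity. ∎

By Lemma 3.3, this applies to $q=s_R$. It proves the opening assertion of Theorem 3.1, with $\sigma_R=\rho^2$. The functions $u_R=\rho^{-1}e^{ikz}m_+$ and $v_R=i\rho\,e^{ikz}m_-$ satisfy
$$\sigma_R\nabla u_R=\nabla^\perp v_R,\qquad \|\nabla\log\sigma_R\|_{L^2(\mathbb C)}=4N(R). \tag{7}$$

**Lemma 3.6.** *There are continuous functions $w^\pm$ and $w_R^\pm$ of $(z,k)$, vanishing at $k=0$, such that*
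$$u=e^{ikz+w^+},\quad v=ie^{ikz+w^-},\quad u_R=e^{ikz+w_R^+},\quad v_R=ie^{ikz+w_R^-}.$$
*They satisfy*
$$|w^\pm|\le2|k|\eta(k)+\pi,\qquad |w^\pm_R|\lesssim N(R)^{2/3}R^{1/3}. \tag{8}$$
*Fix a sign and $0<|k_0|<R$. For every $z$ there is a point $z'$ such that $u_R(z,k_0)=u(z',k_0)$ for the sign $+$, or $v_R(z,k_0)=v(z',k_0)$ for the sign $-$, and*
$$R'\,|z-z'|\le\max_{|k|=R'}\big|w_R^\pm(z,k)-w^\pm(z',k)\big|\qquad\text{for all }|k_0|<R'\le R. \tag{9}$$

*Proof.* It suffices to treat the sign $+$, since the other follows on replacing $\sigma$ by $1/\sigma$. By (A) we can take $w_R^+=\mathcal CF(k)-\mathcal CF(0)$, where $|F|=|s_R|$. Hölder's inequality and $|s|\le1$ give
$$|\mathcal CF|\lesssim\|s_R\|_{L^3}R^{1/3}\le N(R)^{2/3}R^{1/3}.$$

We estimate $u$ as in [2]. If $c=\alpha+i\beta$ has modulus one, uniqueness in (C) gives $\alpha f_++i\beta f_-=cf_{\bar c/c}$. Hence both singular values of the real linear map $(\alpha,\beta)\mapsto\alpha f_++i\beta f_-$ lie between $e^{-|k|\eta}|e^{ikz}|$ and $e^{|k|\eta}|e^{ikz}|$. The first row of its matrix has length $|u|$, so $|u|$ lies in the same interval.

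Put $h=(f_++f_-)/2$. The inequality $\operatorname{Re}(f_+/f_-)>0$ gives $|u-h|<|h|$ and $\operatorname{Re}(h/f_+)>0$. Thus $|\arg(u/f_+)|<\pi$. The continuous logarithm of $e^{-ikz}f_+$ that vanishes at $k=0$ tends to zero as $z\to\infty$, so it equals $ik(\varphi_1-z)$. These facts give $w^+$ and the first bound in (8).

The map $z'\mapsto ik_0z'+w^+(z',k_0)$ is a bounded continuous perturbation of an invertible linear map, so it is onto. We can therefore choose $z'$ such that
$$g(k)=ik(z-z')+w_R^+(z,k)-w^+(z',k)$$
vanishes at $k_0$. It also vanishes at $0$.

On $|k|<R$, both logarithms $\ell=ikz+w_R^+(z,k)$ and $\ell=ikz'+w^+(z',k)$ solve $\partial_{\bar k}\ell=s\,e^{-2i\operatorname{Im}\ell}$. Hence $|\partial_{\bar k}g|\le2|g|$ there. If (9) failed, $g$ would have winding number one on $|k|=R'$. By (A) it would then have only one zero inside that circle, a contradiction. ∎

For conductivities of bounded variation, absolute value estimates give displacements of order $R^{-1/2}$, which just fails to suffice. The next lemma gains from the oscillation of $e_{-z}$ for most $z$. We write $\operatorname{avg}_R$ for the mean over $|k|<R$.

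**Lemma 3.7.** *Let $V<\infty$ and $R\ge2$. There is a function $E\ge1$ on $\Omega$ with*
$$\|E\|_{L^2(\Omega)}\lesssim(\log R)^{3/2},\qquad |\log\sigma_R|\lesssim E,$$
*such that each $w\in\{w^\pm,w_R^\pm\}$ has the following properties.*

*(a) For all $z$, $\ \|\nabla_kw(z,\cdot)\|_{L^2(|k|<R)}\lesssim R^{1/2}$ and $\operatorname{avg}_R|w(z,\cdot)|\lesssim R^{1/2}$.*

*(b) If $z_0\in\Omega$ and $|z-z_0|\le C_1R^{-1/2}$, then $\operatorname{avg}_R|w(z,\cdot)|\lesssim(1+C_1)E(z_0)$.*

*Proof.* **Step 1: Representation.** Fix $z$. Then
$$\partial_{\bar k}w=F:=q\,e_{-z}\,e^{\bar w-w},$$
where $q$ is $\pm s$ or $\pm s_R$. Let $A_j=\{2^{j-1}\le|k|<2^j\}$ for $j\ge1$. By (6),
$$\|q\|_{L^2(A_j)}\lesssim2^{j/2},\qquad \int_{|k|>r}\frac{|q|}{|k|^2}\,dk\lesssim r^{-1/2}\quad(r\ge1).$$
We claim that
$$w(k)=\frac1\pi\int F(k')\Big(\frac1{k-k'}+\frac1{k'}\Big)dk'. \tag{10}$$
The integral converges absolutely and is $O(|k|^{2/3})$ at infinity, by the Hölder estimate used for (8). Its difference from $w$ is entire, is $o(|k|)$, and vanishes at zero. This proves (10).

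Split the integral at $|k'|=2r$. The inner part has gradient of $L^2$ norm $\lesssim N(2r)$, since the Beurling transform is bounded on $L^2$. The outer part has derivative $\lesssim r^{-1/2}$ on $|k|<r$. Therefore
$$\|\nabla_kw\|_{L^2(|k|<r)}\lesssim r^{1/2}\qquad(r\ge1). \tag{11}$$

**Step 2: Negative norms.** Let $\|\cdot\|_j$ be the norm dual to $(\|\phi\|_2^2+2^j\|\nabla\phi\|_2^2)^{1/2}$. Define
$$d_j(z)=\|s\mathbf 1_{A_j}e_{-z}\|_j+\|s_R\mathbf 1_{A_j}e_{-z}\|_j.$$
With the unitary Fourier transform $\hat f(\xi)=\frac1\pi\int fe_{-\xi}\,dk$, we have
$$\|fe_{-z}\|_j^2=\int\frac{|\hat f(\xi)|^2}{1+2^{j+2}|\xi-z|^2}\,d\xi.$$
The integral of this weight over $z\in\Omega$ is $\lesssim j2^{-j}$, uniformly in $\xi$. Hence
$$d_j\lesssim2^{j/2},\qquad \|d_j\|_{L^2(\Omega)}\lesssim j^{1/2},\qquad d_j(z)\le\big(1+2^{j/2+1}|z-z_0|\big)\,d_j(z_0). \tag{12}$$

Let $\chi_j$ be a cutoff that equals $1$ on $A_j$, is supported in $A_j'=\{2^{j-2}<|k|<2^{j+1}\}$, and satisfies $|\nabla\chi_j|\lesssim2^{-j}$. Test $q\mathbf 1_{A_j}e_{-z}$ with $\phi=\chi_je^{\bar w-w}\Phi$. The factor $e^{\bar w-w}$ has modulus one, and (11) bounds its gradient. We obtain
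$$\Big|\int_{A_j}F\Phi\Big|\lesssim2^jd_j(z)\big(\|\Phi\|_{L^\infty(A_j')}+\|\nabla\Phi\|_{L^2(A_j')}\big). \tag{13}$$

**Step 3: Averages.** Let $|h|\le R^{-2}\mathbf 1_{\{|k|<R\}}$. By (10), $\int wh=\int F\Phi$, where
$$\Phi(k')=\frac1\pi\int h(k)\Big(\frac1{k-k'}+\frac1{k'}\Big)dk.$$
Both $\|\mathcal Ch\|_\infty$ and $\|\nabla\mathcal Ch\|_2$ are $\lesssim1/R$. So for $2^j<8R$ the bracket in (13) is $\lesssim2^{-j}$. For $2^j\ge8R$ it is $\lesssim R2^{-2j}$, because the kernel equals $k/(k'(k-k'))$. The unit disc contributes $O(1)$. Taking the supremum over $h$ gives
$$\operatorname{avg}_R|w(z,\cdot)|\lesssim1+\sum_{j\ge1}\min(1,R2^{-j})\,d_j(z). \tag{14}$$
Now (11), (12) and (14) prove (a). They also prove (b) and the $L^2$ bound for
$$E=1+\sum_{j\ge1}\min\big(1,(R2^{-j})^{1/2}\big)\,d_j.$$

Finally, for $w=w_R^+$ we have $\log\rho=\operatorname{Re}\mathcal CF(0)$ by (A). Applying (13) with $\Phi(k')=1/k'$ gives $|\log\sigma_R|\lesssim E$. ∎

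*Proof of Theorem 3.1.* **(i)** Fix $k_0\ne0$. By (8) and Lemma 3.4, the right side of (9) with $R'=R$ is $o(R)$, uniformly in $z$ and $z'$. Thus $|z-z'|\to0$ uniformly, and
$$u_R(\cdot,k_0)\to u(\cdot,k_0),\qquad v_R(\cdot,k_0)\to v(\cdot,k_0)\qquad\text{locally uniformly}. \tag{15}$$
For $k_0=0$ this is trivial.

We next show that the real and imaginary parts of the functions $\psi_k$ span a dense subspace of $C(\partial\Omega)$. Write (2) as
$$(I+S_0T)\psi_k=e^{ikz}+(S_0-S_k)T\psi_k,$$
and apply $\partial_k^n$ at $k=0$. By the series for $G_k$, and because the range of $T$ has zero mean, the right side becomes $(iz)^n$ plus a polynomial in $z$ of lower degree. The real operator $I+S_0T$ is invertible on $C(\partial\Omega)$, by Lemma 3.3 and the smoothing property of $T$. It thus maps the closed span onto a closed subspace containing all trigonometric polynomials. This proves density.

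Given $F$ and $\varepsilon>0$, choose a finite linear combination $Y$ of functions $\operatorname{Re}u(\cdot,k)$ and $\operatorname{Im}u(\cdot,k)$ with $|Y-F|\le\varepsilon$ on $\partial\Omega$. Let $Y_R$ be the same combination formed with $u_R$. By (4) and (7), $Y$ is $\sigma$-harmonic and $Y_R$ is $\sigma_R$-harmonic. The maximum principle bounds the difference of the two Dirichlet solutions by $2\varepsilon+2\sup_{\overline\Omega}|Y_R-Y|$. Now (15) proves (i).

**(ii)** By Lemma 3.7, we may assume that $R$ is large. Take $k_0=1$ and put
$$U=\operatorname{Re}u(\cdot,1),\quad U^*=\operatorname{Re}v(\cdot,1),\quad U_R=\operatorname{Re}u_R(\cdot,1),\quad U_R^*=\operatorname{Re}v_R(\cdot,1).$$

**Step 1: Displacement.** For either sign, let $z'$ be the point of Lemma 3.6. Put $\Delta(k)=w_R^\pm(z,k)-w^\pm(z',k)$ and $J=\operatorname{avg}_R|\Delta|$. By Lemma 3.7(a), $J\lesssim R^{1/2}$, and there is a radius $R'\in(R/2,R)$ with
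$$\int_{|k|=R'}|\Delta|\,|dk|\lesssim RJ,\qquad \int_{|k|=R'}|\nabla\Delta|^2\,|dk|\lesssim1.$$
On this circle, $\Delta$ is $\frac12$-Hölder with a bounded constant. If $M$ is the maximum of $|\Delta|$ there, then $|\Delta|\ge M/2$ on an arc of length $\gtrsim\min(M^2,R)$. Hence
$$M\lesssim J+(RJ)^{1/3}\lesssim(RJ)^{1/3}.$$
By (9), $|z-z'|\lesssim J^{1/3}R^{-2/3}\lesssim R^{-1/2}$.

Let $r=R^{-7/12}$, $z_0\in\Omega$ and $B=B(z_0,r)$. For $z\in B$, both $z$ and $z'$ now lie within $CR^{-1/2}$ of $z_0$. Lemma 3.7(b) gives $J\lesssim E(z_0)$. Therefore
$$|z-z'|\lesssim r\,R^{-1/24}\qquad\text{for all }z\in B,\ \text{ provided }E(z_0)\le R^{1/8}. \tag{16}$$

**Step 2: The true potentials.** Put $f=f_+(\cdot,1)=U-iU^*$. Then $f=e^{i\varphi}$ with a normalized $K$-quasiconformal map $\varphi$. There is $p_0=p_0(K)>2$ such that $\|\nabla f\|_{L^{p_0}(|z|<3)}\lesssim1$. Put $\alpha=1-2/p_0$.

For $|h|<1$, the difference $f(\cdot+h)-f$ solves a Beltrami equation with right-hand side $(\mu(\cdot+h)-\mu)\overline{\partial_zf}$. Since $\|\mu(\cdot+h)-\mu\|_{L^1}\lesssim|h|$, the inequalities of Caccioppoli and Hölder give
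$$\|\nabla f(\cdot+h)-\nabla f\|_{L^2(\Omega)}\lesssim|h|^{\alpha/2}. \tag{17}$$

Also, $\sigma|\nabla U|^2=|f|^2\det D\varphi$ and $|f|\gtrsim1$ on $\Omega$. Thus $\varphi$ maps the set $\{z\in\Omega:|\nabla U|<\tau\}$ onto a set of area $\lesssim\tau^2$. Higher integrability of the derivative of $\varphi^{-1}$ yields $\beta=\beta(K)>0$ with
$$|\{z\in\Omega:|\nabla U(z)|<\tau\}|\lesssim\tau^\beta. \tag{18}$$

**Step 3: Identification on a small disc.** Write $\operatorname{avg}_B$ for the mean over $B$, and define
$$X(z_0)=\|\nabla\log\sigma_R\|_{L^2(B)},\qquad Y(z_0)=\big(\operatorname{avg}_{2B}|\nabla f|^{p_0}\big)^{1/p_0},$$
$$Z(z_0)=\operatorname{avg}_B|\nabla f-\nabla f(z_0)|,\qquad c(z_0)=\exp\big(\operatorname{avg}_B\log\sigma_R\big).$$
By (6), (7), (17) and Fubini's theorem, the following bounds hold in $L^2(\Omega)$:
$$\|X\|+\|\log\sigma_R-\log c\|\lesssim rR^{1/2}=R^{-1/12},\qquad \|Y\|\lesssim1,\qquad \|Z\|\lesssim r^{\alpha/2}. \tag{19}$$

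Fix $z_0$ with $E(z_0)\le R^{1/8}$ and $X(z_0)\le1$. Lemma 3.6, (16) and Morrey's inequality on $2B$ give
$$\sup_B\big(|U_R-U|+|U_R^*-U^*|\big)\lesssim rYR^{-\alpha/24},\qquad \sup_B|U_R-U(z_0)|\lesssim rY. \tag{20}$$
Trudinger's inequality gives $\operatorname{avg}_B|\sigma_R/c-1|^2\lesssim X^2$. Since $\nabla\sigma_R=\sigma_R\nabla\log\sigma_R$, it follows that
$$\operatorname{avg}_B\big(r^{-1}|\sigma_R-c|+|\nabla\sigma_R|\big)\lesssim cX/r. \tag{21}$$

Choose $\chi\in C_c^\infty(B)$ with $\int\chi=1$, $0\le\chi\lesssim r^{-2}$ and $|\nabla\chi|\lesssim r^{-3}$. Integration by parts, (20) and (21) yield
$$\Big|\int\chi(\sigma_R-c)\nabla U_R\Big|=\Big|\int(U_R-U(z_0))\,\nabla\big(\chi(\sigma_R-c)\big)\Big|\lesssim cXY.$$
In the same way, (20) lets us replace $U_R$ and $U_R^*$ by $U$ and $U^*$ in $\int\chi\nabla U_R$ and $\int\chi\nabla^\perp U_R^*$, with errors $\lesssim YR^{-\alpha/24}$.

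Now integrate $\sigma_R\nabla U_R=\nabla^\perp U_R^*$ against $\chi$, and use $\nabla^\perp U^*=\sigma\nabla U$. For almost every such $z_0$ we obtain
$$c\,\big(\nabla U(z_0)+\xi_1\big)=\sigma(z_0)\nabla U(z_0)+\xi_2, \tag{22}$$
where
$$|\xi_1|+|\xi_2|\lesssim\Xi:=Y(X+R^{-\alpha/24})+Z.$$
The constants here do not depend on the size of $c$.

**Step 4: Conclusion.** By (19), $\|\Xi\|_{L^1(\Omega)}\lesssim R^{-3\kappa}$ with $\kappa=\alpha/72$. Chebyshev's inequality, Lemma 3.7, (18) and (19) show that all the conditions
$$E\le R^{1/8},\quad X\le1,\quad \Xi\le R^{-2\kappa},\quad |\nabla U|\ge R^{-\kappa},\quad |\log\sigma_R-\log c|\le R^{-\kappa}$$
hold outside a set $\Sigma\subset\Omega$ with $|\Sigma|\lesssim R^{-\kappa'}$, where $\kappa'=\kappa'(K)>0$.

Outside $\Sigma$, (22) gives $c/\sigma=1+O(R^{-\kappa})$, and hence $|\log\sigma_R-\log\sigma|\lesssim R^{-\kappa}$. On $\Sigma$, Lemma 3.7 and Hölder's inequality give
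$$\|\log\sigma_R-\log\sigma\|_{L^p(\Sigma)}\lesssim|\Sigma|^{1/p-1/2}(\log R)^{3/2}.$$
This proves (ii). ∎

### 3.2. Convergence for noisy data

Let $\Lambda^\delta$ be a real operator with
$$\|\Lambda^\delta-\Lambda(\sigma)\|_{H^{-1/2}_\diamond\to H^{1/2}_\diamond}\le\delta.$$
Symmetrization does not increase the error, so we assume that $\Lambda^\delta$ is symmetric. It need not be the Neumann-to-Dirichlet operator of any conductivity. Let $\sigma_R^\delta$ be the result of Steps A and B with $T$ replaced by $T^\delta=(\Lambda^\delta)^{-1}-\Lambda(1)^{-1}$.

**Theorem 3.8.** *There is $c_0=c_0(K,r_0)>0$ with the following property. Fix $0<c\le c_0$ and put $R(\delta)=c\log(1/\delta)$. For all sufficiently small $\delta$, both steps are uniquely solvable and $\sigma^\delta:=\sigma^\delta_{R(\delta)}$ is positive. Moreover:*

*(i) For every $\sigma$ satisfying (1), the Dirichlet solutions for $\sigma^\delta$ converge uniformly to those for $\sigma$ as $\delta\to0$.*

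*(ii) If $V<\infty$ and $1\le p<2$, then, with the exponent $\gamma$ of Theorem 3.1,*
$$\|\log\sigma^\delta-\log\sigma\|_{L^p(\Omega)}\le C\big(\log(1/\delta)\big)^{-\gamma},\qquad C=C(K,r_0,V,p,c).$$

*Proof.* **Step 1: The transform.** For small $\delta$ we have $\|T^\delta-T\|\lesssim\delta$. By Lemma 3.3 and a Neumann series, the perturbed equation (2) is uniquely solvable for $|k|<R$ if $\delta e^{CR}$ is small. In that case
$$\|T^\delta\psi_k^\delta-T\psi_k\|_{H^{-1/2}}\lesssim\delta e^{CR}.$$
This difference has zero mean, and $\|e^{i\bar k\bar z}-1\|_{H^{1/2}}\lesssim|k|e^{2|k|}$. Hence $\|s_R^\delta-s_R\|_\infty\lesssim\delta e^{CR}$. For small $c_0$ and $\delta$, this gives $|s_R^\delta|\le2$.

The transposition argument of Lemma 3.3 applies to $T^\delta$. Therefore Lemma 3.5 applies to $s_R^\delta$, and $\sigma_R^\delta$ is positive.

**Step 2: The inversion.** The difference $d=m^\delta-m$ vanishes at infinity and satisfies
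$$\partial_{\bar k}d=s_R^\delta e_{-z}\bar d+(s_R^\delta-s_R)e_{-z}\bar m.$$
Put $\theta=\mathcal C(s_R^\delta e_{-z}\bar d/d)$. Then $|\theta|\lesssim R$, and (A) gives $|\log|m||\lesssim R$. Moreover,
$$e^{-\theta}d=\mathcal C\big(e^{-\theta}(s_R^\delta-s_R)e_{-z}\bar m\big).$$
Consequently, if $c_0$ is small enough, then
$$\sup_{z,k}|m^\delta/m-1|\lesssim\delta e^{CR}\le\delta^{1/2}.$$

**Step 3: Convergence.** Taking $k=0$ gives $\sup|\log\sigma^\delta-\log\sigma_{R(\delta)}|\lesssim\delta^{1/2}$. Thus (ii) follows from Theorem 3.1(ii).

The $\sigma^\delta$-harmonic functions $e^{ikz}m^\delta(z,k)/m^\delta(z,0)$ converge locally uniformly to $u(\cdot,k)$, by Step 2 and (15). The density and maximum principle argument of Theorem 3.1(i) then proves (i). ∎

## 4. Shape reconstruction results

We return to the inclusion model $\sigma=1+\gamma_D\chi_D$ of [10], now allowing $\gamma_D$ to take both signs.

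**Corollary 4.1.** *Let $\sigma$ satisfy (1), with $V<\infty$. Suppose that $\sigma=1$ outside $D$ and $|\log\sigma|\ge2\tau>0$ in $D$. Then, for small $\delta$, the set $D^\delta=\{z\in\Omega:|\log\sigma^\delta(z)|>\tau\}$ satisfies*
$$|D^\delta\,\triangle\,D|\le C\tau^{-1}\big(\log(1/\delta)\big)^{-\gamma}.$$
*If $D$ is a union of pixels of a fixed finite partition, then for small $\delta$ a pixel belongs to $D$ if and only if $D^\delta$ covers more than half of it.*

*Proof.* On the symmetric difference, $|\log\sigma^\delta-\log\sigma|\ge\tau$. Apply Theorem 3.8(ii) with $p=1$. The last assertion holds as soon as the bound is less than half the smallest pixel area. ∎

The complement of $D$ may be disconnected, so holes in inclusions are recovered too. If $\sigma^\delta$ is clipped to $[K^{-1},K]$, it converges to $\sigma$ in every $L^p(\Omega)$ with $p<\infty$.

Conductivity values can also be recovered without the assumption $V<\infty$, at the price of a further averaging. Let $\chi_r$ be a standard mollifier. By (15), Lebesgue's differentiation theorem, and the fact that $\nabla U\ne0$ almost everywhere,
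$$\sigma(z)=\lim_{r\to0}\ \lim_{R\to\infty}\ \frac{|\nabla(\chi_r*U_R^*)(z)|}{|\nabla(\chi_r*U_R)(z)|}\qquad\text{for almost every }z.$$

We report no numerical experiments. The algorithm analysed here is the existing one, and computations for discontinuous conductivities can be found in [3, 12, 13].

## 5. Conclusions

The D-bar method is a globally convergent regularization strategy for planar conductivities of bounded variation. It recovers both the shapes and the values of inclusions, with no definiteness assumption and no initial guess. Ringing may be present at each finite truncation radius, but it disappears in $L^p$, $p<2$, at a power rate.

We have not optimized the exponent $\gamma$. For conductivities outside $BV$, we prove convergence of the potentials, but convergence of $\sigma_R$ itself in norm remains open. Our results concern continuum data on the whole boundary of a planar body. The preprint [17] reports nonuniqueness for bounded measurable conductivities in three dimensions, so Theorem 3.1(i) should not be expected to extend there.
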